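\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{harris}{Harris' theorem}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{R}^{2,\circ}_+}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Leb}{\operatorname{Leb}}

\begin{document}
\title{A Short Proof of the Threshold Classification\\ for a Stochastic SIR Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Dieu, Nguyen, Du, and Yin on
extinction and permanence in an SIR model driven by a single Brownian motion.
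The main step is an explicit Lyapunov function that satisfies a pointwise
geometric drift inequality whenever the threshold is positive, for all noise
intensities. The degeneracy of the noise is handled by the implicit function
theorem, with no appeal to hypoellipticity. The proof yields the invariant
measure, its support, the strong law of large numbers, and convergence in total
variation at an exponential rate, which contains the original polynomial rates.

\medskip
\noindent{\bf Running Title.} A Short Proof for a Stochastic SIR Model
\end{abstract}

\section{Introduction}\label{sec:int}
The SIR model of Kermack and McKendrick \cite{KM} divides a population into
susceptible, infective, and removed individuals. The removed class does not act
on the other two, so it suffices to follow the numbers $S(t)$ and $I(t)$ of
susceptibles and infectives. When one environmental noise affects both classes,
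the model reads
\begin{equation}\label{sir}
\begin{cases}
dS=(\alpha-\beta SI-\mu S)\,dt+\sigma_1S\,dB,\\
dI=\big(\beta SI-(\mu+\rho+\gamma)I\big)\,dt+\sigma_2I\,dB.
\end{cases}
\end{equation}
Here $\alpha,\beta,\mu>0$ are the birth, contact, and death rates,
$\rho,\gamma\ge0$ are the excess death and recovery rates, and $B$ is a real
Brownian motion. With one noise for two equations, the diffusion is degenerate.

Lin, Jiang, and Xia \cite{LJX} proved ergodicity of \eqref{sir} under
restrictions on the noise. Dieu, Nguyen, Du, and Yin \cite{DNDY} then showed
that the outcome is decided by the sign of
\begin{equation}\label{lambda}
\lambda=\frac{\alpha\beta}{\mu}-\Big(\mu+\rho+\gamma+\frac{\sigma_2^2}2\Big).
\end{equation}
The disease dies out if $\lambda<0$. Their main theorem says that if
$\lambda>0$, the law of the solution approaches an invariant measure faster than
any power of $t$. It also gives the support of that measure and a strong law of
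large numbers. Most of their proof consists of estimates of $\ln I$ over a long
time interval.

Du and Nhu \cite{DN} carried this method, with its polynomial rates, to general
incidence functions. Exponential rates are known for related models from the
persistence theory of Hening and Nguyen \cite{HN} and Bena\"im \cite{Ben}, and
from the work of Hening, Nguyen, Ta, and Ungureanu \cite{HNTU} on SIQRS models.
These arguments also obtain their drift condition by averaging over a long time
near the extinction boundary.

Our aim is to prove the classification of \cite{DNDY} without that averaging
step. We write down a bounded function $h$ for which $I^{-\theta}e^{-\theta h(S)}$
has negative drift at every point where $I$ is small. The Lyapunov estimate then
becomes a single application of It\^o's formula. We also dispense with
H\"ormander's theorem and the theory of control sets. The only results from
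ergodic theory used for $\lambda>0$ are those of Harris and Birkhoff.

Section \ref{sec:thr} contains the proofs. Section \ref{sec:dis} compares them
with earlier work, identifies the borrowed ideas, and explains two small
corrections that the statement in \cite{DNDY} needs.

\section{The Threshold for Extinction and Permanence}\label{sec:thr}
As in \cite{DNDY}, assume $\sigma_1,\sigma_2\neq0$ and, replacing $B$ by $-B$ if
necessary, $\sigma_1>0$. Put
$$
c_1=\mu+\frac{\sigma_1^2}2,\qquad c_2=\mu+\rho+\gamma+\frac{\sigma_2^2}2,\qquad
\sigma=(\sigma_1,\sigma_2)^\top .
$$
We identify a state $(u,v)\in\Q:=(0,\infty)^2$ with $x=(\ln u,\ln v)\in\R^2$.
Vector operations always refer to $x$. By It\^o's formula, \eqref{sir} says that
$X=(\ln S,\ln I)$ solves
\begin{equation}\label{path}
X(t)=x+\int_0^tF(X(s))\,ds+\sigma w(t),\qquad
F(x)=\begin{pmatrix}\alpha/u-c_1-\beta v\\ \beta u-c_2\end{pmatrix},
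\end{equation}
with $w=B$.

Equation \eqref{path} makes sense for every continuous $w$ with $w(0)=0$, since
it is an ordinary differential equation for $X-\sigma w$. Its solution is
global. Indeed, $(Se^{-\sigma_1w})'\le\alpha e^{-\sigma_1w}$, so $S$ is bounded
above on bounded time intervals. The second component of \eqref{path} then
bounds $|\ln I|$, and the first bounds $\ln S$ from below. Denote the solution
by $\Phi_t(x,w)$. By smooth dependence of ordinary differential equations on
parameters, $\Phi_t$ is $C^1$ in $(x,w)$, where $w$ carries the uniform norm on
$[0,t]$.

Let $P(t,x,\cdot)$ be the transition probability of the Markov process
$X(t)=\Phi_t(x,B)$. Fatou's lemma and the full support of Wiener measure show
that for every open set $O$,
\begin{equation}\label{open}
\begin{gathered}
P(t,\cdot,O)\text{ is lower semicontinuous, and}\\
P(t,x,O)>0\ \text{ whenever }\Phi_t(x,w)\in O\text{ for some }w.
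\end{gathered}
\end{equation}

\subsection{Case 1: $\lambda<0$}
Let $\hat S$ solve $d\hat S=(\alpha-\mu\hat S)\,dt+\sigma_1\hat S\,dB$ with
$\hat S(0)=S(0)$, and put $a=2c_1/\sigma_1^2$, $b=2\alpha/\sigma_1^2$. The scale
density $y^{a-1}e^{b/y}$ of this diffusion is integrable neither at $0$ nor at
$\infty$, and its normalized speed density is
$$
f^*(y)=\frac{b^a}{\Gamma(a)}\,y^{-a-1}e^{-b/y},\qquad y>0.
$$
Thus $\hat S$ is positive recurrent. By the ergodic theorems for
one-dimensional diffusions \cite[V.53--54]{RW}, the law of $\hat S(t)$ converges
to $f^*(y)\,dy$, and $t^{-1}\int_0^t\hat S\,ds$ converges a.s.\ to the mean
$b/(a-1)=\alpha/\mu$.

\begin{thm}\label{thm:ext}
Let $\lambda<0$. For every initial state in $\Q$, we have
$t^{-1}\ln I(t)\to\lambda$ a.s., and the law of $S(t)$ converges weakly to
$f^*(y)\,dy$.
\end{thm}

\begin{proof}
Variation of constants gives
\begin{equation}\label{voc}
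\hat S(t)-S(t)=\beta\int_0^te^{-c_1(t-s)+\sigma_1(B(t)-B(s))}S(s)I(s)\,ds\ge0 .
\end{equation}
Together with
\begin{equation}\label{lnI}
\ln I(t)=\ln I(0)+\beta\int_0^tS(s)\,ds-c_2t+\sigma_2B(t),
\end{equation}
this yields $\limsup t^{-1}\ln I(t)\le\lambda$ a.s. Fix
$0<\eta<\min\{c_1,-\lambda\}$. Then $I(s)\le Ce^{-\eta s}$ for a finite random
$C$. Since $\max_{s\le t}|B(s)|=o(t)$, \eqref{voc} gives
$$
0\le\hat S(t)-S(t)\le\beta Ce^{-\eta t+o(t)}\int_0^t\hat S(s)\,ds\longrightarrow0
\quad\text{a.s.}
$$
The first assertion now follows from \eqref{lnI}, and the second from Slutsky's
lemma.
\end{proof}

\subsection{Case 2: $\lambda>0$}
We shall verify the hypotheses of the following standard result
\cite[Theorem 1.2]{HM}. Here $\|\cdot\|$ is the total variation norm.

\begin{harris}
Let $P$ be a Markov kernel and $V\ge1$ a finite measurable function with
$PV\le qV+C_1$, where $0<q<1$ and $C_1>0$. Suppose that, for some
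$R>2C_1/(1-q)$ and some nonzero measure $\nu$, we have $P(x,\cdot)\ge\nu$
whenever $V(x)\le R$. Then $P$ has a unique invariant probability measure $\pi$,
and $\|P^n(x,\cdot)-\pi\|\le CV(x)e^{-cn}$ for all $x$ and $n$, with constants
$C,c>0$.
\end{harris}

Following \cite{DNDY}, set $r=-\sigma_2/\sigma_1$ and
$$
Z(u,v)=u^rv,\qquad D(u)=\beta u^{r+1}-(c_1r+c_2)u^r+\alpha ru^{r-1},\qquad
d^*=\inf_{u>0}D(u).
$$
The level sets of $Z$ are the lines $x+\R\sigma$. Hence $w$ cancels from the
equation for $Z$, and along every solution of \eqref{path},
\begin{equation}\label{Z}
\frac d{dt}\ln Z=rF_1+F_2=u^{-r}\big(D(u)-\beta rZ\big).
\end{equation}
Define $\cC=\{(u,v)\in\Q:\beta rZ(u,v)\ge d^*\}$. Since $d^*=-\infty$ when
$r<0$,
\begin{equation}\label{C}
\cC=\Q\ \text{ if }d^*\le0,\qquad
\cC=\Big\{u^rv\ge c^*:=\frac{d^*}{\beta r}\Big\}\ \text{ if }d^*>0 .
\end{equation}

We begin with a lower bound on the transition probability near one point.

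\begin{lem}\label{lem:loc}
There are $x_*\in\cC$, $\phi\in\R$, an open neighborhood $N$ of $x_*$, and
$p>0$ such that $F(x_*)+\phi\sigma=0$ and
$$
P(1,x,A)\ge p\Leb(A\cap N)\qquad\text{for all }x\in N\text{ and all Borel sets }A.
$$
\end{lem}

\begin{proof}
Given $u$, the equation $F(x)+\phi\sigma=0$ is solved by
$\phi=(c_2-\beta u)/\sigma_2$ and $\beta v=\alpha/u-c_1+\sigma_1\phi$, and $v>0$
if $u$ is small. At such a point the Jacobian matrix of $F$ is
$J=\left(\begin{smallmatrix}-\alpha/u&-\beta v\\ \beta u&0\end{smallmatrix}\right)$,
and
\begin{align*}
\det(\sigma,J\sigma)
&=\beta\sigma_1^2u+\frac{\alpha\sigma_1\sigma_2}u+\beta\sigma_2^2v\\
&=\beta\sigma_1(\sigma_1-\sigma_2)u+\sigma_2(\sigma_1c_2-\sigma_2c_1)
+\frac{\alpha\sigma_2(\sigma_1+\sigma_2)}u .
\end{align*}
The coefficients of $u$ and $1/u$ are not both zero, so this vanishes for at
most two values of $u$. Fix any other small $u$, and let $x_*$ be the resulting
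point. The path $w_*(t)=\phi t$ keeps the solution at $x_*$. Thus \eqref{Z}
gives $\beta rZ(x_*)=D(u)\ge d^*$, that is, $x_*\in\cC$.

The derivative of $\Phi_1(x_*,\cdot)$ at $w_*$ in a $C^1$ direction $g$ is
$$
\int_0^1m(s)g'(s)\,ds,\qquad m(s)=e^{(1-s)J}\sigma .
$$
The two components of $m$ are linearly independent functions, because
$m(1)=\sigma$ and $m'(1)=-J\sigma$ span $\R^2$. Let $e_1,e_2$ be an orthonormal
basis of their span in $L^2[0,1]$, and let $g_i(t)=\int_0^te_i\,ds$. The
derivatives in the directions $g_1,g_2$ then form an invertible $2\times2$
matrix. Decompose each path as
$$
w=\Pi w+\xi_1(w)g_1+\xi_2(w)g_2,\qquad
\xi_i(w)=e_i(1)w(1)-\int_0^1e_i'w\,ds .
$$
The maps $\xi$ and $\Pi$ are linear and continuous, and
$\xi_i(B)=\int_0^1e_i\,dB$. So $\xi(B)$ has the standard Gaussian density
$\varphi$ on $\R^2$. It is independent of $\Pi B$, since
$\E[B(t)\xi_i(B)]=g_i(t)$.

Apply the implicit function theorem to the equation
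$$
\Phi_1(x,w+\eta_1g_1+\eta_2g_2)=y
$$
at its solution $x=y=x_*$, $w=\Pi w_*$, $\eta=\xi(w_*)$. We obtain open
neighborhoods $N$ of $x_*$ and $\cW$ of $\Pi w_*$, and a $C^1$ solution
$\eta(x,w,y)$ on $N\times\cW\times N$. The equation shows that $\eta$ is
injective in $y$ and that $\partial_y\eta$ is invertible. After shrinking $N$
and $\cW$, we have $\varphi(\eta)|\det\partial_y\eta|\ge p_0>0$ there. For
$x\in N$, condition on $\Pi B$ and change variables from $\eta$ to $y$ to get
$$
P(1,x,A)\ge\PP\big\{\Pi B\in\cW,\ \xi(B)\in\eta(x,\Pi B,A\cap N)\big\}
\ge p_0\,\PP\{\Pi B\in\cW\}\Leb(A\cap N).
$$
Finally, $\PP\{\Pi B\in\cW\}>0$ because $\Pi^{-1}\cW$ is open and contains
$w_*$.
\end{proof}

Next we determine where the solution can go. Let $\cR(x)$ be the closure in
$\R^2$ of the set of all points $\Phi_t(x,w)$, as $t\ge0$ and $w$ vary.

\begin{lem}\label{lem:reach}
For every $x$ we have $\cC\subset\cR(x)$. Moreover, a solution of \eqref{path}
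that starts in $\cC$ stays in $\cC$.
\end{lem}

\begin{proof}
Let $y\in\cR(x)$. Concatenation of paths and continuity of $\Phi_t$ give
$\cR(y)\subset\cR(x)$. For $s\in\R$, the path $w(t)=st/\tau$ gives
$\Phi_\tau(y,w)\to y+s\sigma$ as $\tau\downarrow0$, because $F$ is bounded near
the segment from $y$ to $y+s\sigma$. Thus $\cR(x)$ is a union of level sets of
$Z$. It is also closed and connected. Hence $\cR(x)=\{Z\in\Lambda\}$ for an
interval $\Lambda$ that is closed in $(0,\infty)$, and no solution leaves this
set.

Suppose $z=\sup\Lambda<\infty$. Then $Z$ cannot increase from any point of the
level set $\{Z=z\}$, so \eqref{Z} gives $D(u)\le\beta rz$ for all $u$. This
fails for large $u$: if $r>0$ then $D(u)\to\infty$, and if $r<0$ then
$D(u)>0>\beta rz$. So $\sup\Lambda=\infty$.

If $\inf\Lambda=0$, then $\cR(x)$ is the whole space. If $z=\inf\Lambda>0$, the
same reasoning gives $D(u)\ge\beta rz$ for all $u$, that is, $d^*\ge\beta rz$.
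This forces $r>0$, $d^*>0$, and $z\le c^*$. In both cases $\cC\subset\cR(x)$.

The last assertion needs proof only when $d^*>0$. In that case \eqref{Z} shows
that $Z$ increases whenever $Z<c^*$.
\end{proof}

The next lemma is the main step, and the only one that uses $\lambda>0$. That
condition says exactly that we can choose a number $k$ with
$$
\frac{c_2}{\alpha}<k<\frac\beta\mu .
$$
Fix such a $k$. With $y_+=\max\{y,0\}$, define
$$
\eps=\frac{\beta-\mu k}{k(2\alpha+\sigma_1^2)},\qquad
h(u)=k\int_0^u\big(1-\eps\ln(1+s)\big)_+^2\,ds,\qquad \ell=1+\frac\beta\mu .
$$

\begin{lem}\label{lem:lyap}
Let $\lambda>0$. For small $\theta>0$, the function
$$
V(u,v)=\ell(u+v)-\ln u+v^{-\theta}e^{-\theta h(u)}
$$
satisfies $V\ge1$ and has compact sublevel sets in $\Q$. There are
$\kappa,C_0>0$ such that
\begin{equation}\label{drift}
\E_xV(X(t))\le e^{-\kappa t}V(x)+\frac{C_0}\kappa\,(1-e^{-\kappa t})
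\qquad\text{for all }x\text{ and }t\ge0.
\end{equation}
\end{lem}

\begin{proof}
The function $h\ge0$ is $C^2$ and constant for large $u$. So $h$ is bounded and
$M:=\sup_uuh'(u)$ is finite. Since $u-\ln u\ge1$, the first two assertions
follow. Also,
$$
-\frac{2k\eps}{1+u}\le h''(u)\le0,\qquad\text{and hence}\qquad
k-2k\eps u\le h'(u)\le k .
$$
By the choice of $\eps$, for every $u>0$,
\begin{equation}\label{key}
\beta u+(\alpha-\mu u)h'+\frac{\sigma_1^2}2u^2h''
\ge\alpha k+\big(\beta-\mu k-2\alpha k\eps-\sigma_1^2k\eps\big)u=\alpha k .
\end{equation}

Let $L$ be the generator of \eqref{sir}, let $H=\ln v+h(u)$, and let
$\delta=\alpha k-c_2>0$. By \eqref{key},
$$
LH=\beta u-c_2+(\alpha-\mu u-\beta uv)h'+\frac{\sigma_1^2}2u^2h''
\ge\delta-\beta Mv .
$$
Take $\theta\in(0,1)$ with $\theta(|\sigma_2|+\sigma_1M)^2\le\delta$. The last
term of $V$ is $W=e^{-\theta H}\le v^{-\theta}$, and
$$
LW=\theta W\Big(-LH+\frac\theta2(\sigma_2+\sigma_1uh')^2\Big)
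\le-\frac{\theta\delta}2W+\beta Mv^{1-\theta}.
$$
For the other terms, $L(u+v)\le\alpha-\mu(u+v)$ and
$L(-\ln u)=c_1+\beta v-\alpha/u$. Since $\ell\mu=\mu+\beta$ and
$\beta Mv^{1-\theta}-\mu v/2$ is bounded above, there is $C_0>0$ with
$$
LV\le C_0-\frac\mu2(u+v)-\frac\alpha u-\frac{\theta\delta}2W\le C_0-\kappa V .
$$
Here $\kappa=\min\{\mu/(2\ell),\alpha,\theta\delta/2\}$, and we used
$-\ln u\le1/u$. Apply It\^o's formula to $e^{\kappa t}V(X(t))$ up to the exit
time from $\{V<n\}$, and let $n\to\infty$. Fatou's lemma gives \eqref{drift}.
\end{proof}

\begin{lem}\label{lem:small}
For each compact set $K\subset\Q$ there are $T>0$ and a nonzero measure $\nu$
such that $P(T,x,\cdot)\ge\nu$ for all $x\in K$.
\end{lem}

\begin{proof}
Take $x_*,\phi,N,p$ from Lemma \ref{lem:loc}. By Lemma \ref{lem:reach}, any $x$
can be driven arbitrarily close to $x_*$. Continue the driving path with slope
$\phi$ until the next integer time. As $x_*$ is at rest for this slope, the
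solution ends in $N$ if it came close enough to $x_*$. By \eqref{open}, the sets
$O_n=\{x:P(n,x,N)>0\}$, $n\ge1$, are open and cover the state space. They
increase with $n$ by Lemma \ref{lem:loc}, so $K\subset O_n$ for some $n$. Lower
semicontinuity gives $p_1:=\inf_KP(n,\cdot,N)>0$. Hence
$P(n+1,x,A)\ge p_1p\Leb(A\cap N)$ for all $x\in K$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\lambda>0$. Then \eqref{sir} has a unique invariant probability measure
$\pi^*$ on $\Q$, and the following assertions hold.
\begin{enumerate}
\item[\rm(i)] There are $C,c>0$ such that
$\|P(t,x,\cdot)-\pi^*\|\le CV(x)e^{-ct}$ for all $x$ and $t\ge0$. In particular,
$t^{q^*}\|P(t,x,\cdot)-\pi^*\|\to0$ for every $q^*>0$.
\item[\rm(ii)] The support of $\pi^*$ is the set $\cC$ in \eqref{C}.
\item[\rm(iii)] For every initial state and every $\pi^*$-integrable Borel
function $f$, almost surely there is $t_0<\infty$ such that $f(S(t),I(t))$ is
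locally integrable on $[t_0,\infty)$ and
\begin{equation}\label{slln}
\lim_{T\to\infty}\frac1T\int_{t_0}^Tf(S(t),I(t))\,dt=\int f\,d\pi^* .
\end{equation}
One can take $t_0=0$ whenever the integrals from $0$ are finite, as they are
for every locally bounded $f$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Apply Lemma \ref{lem:small} to $K=\{V\le3C_0/\kappa\}$. By \eqref{drift},
Harris' theorem applies to the kernel $P_T=P(T,\cdot,\cdot)$ with
$q=e^{-\kappa T}$ and $C_1=(1-q)C_0/\kappa$. Let $\pi^*$ be the unique invariant
probability measure of $P_T$. For each $t$, the measure $\pi^*P_t$ is also
$P_T$-invariant, so it equals $\pi^*$. Thus $\pi^*$ is the unique invariant
probability measure of the process. The exponential bound extends from multiples
of $T$ to all times because $\|P(t,x,\cdot)-\pi^*\|$ is nonincreasing in $t$.

(ii) For $x\in\cC$, Lemma \ref{lem:reach} gives $P(t,x,\cC)=1$. By (i), the
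closed set $\cC$ has $\pi^*(\cC)=1$. Conversely, let $O$ be an open set that
meets $\cC$, and let $y$ be in the support of $\pi^*$. By Lemma \ref{lem:reach}
and \eqref{open}, there is $t$ such that $P(t,\cdot,O)>0$ near $y$. Hence
$\pi^*(O)=\int P(t,x,O)\,\pi^*(dx)>0$.

(iii) Let $\cE$ be a shift-invariant event in path space, and put
$\psi(x)=\PP_x(\cE)$. Then $\psi=P_t\psi\to\int\psi\,d\pi^*$ by (i), so $\psi$
is constant. Since $\psi(X(t))=\PP_{\pi^*}(\cE\mid X(s),\,s\le t)$ converges
a.s.\ to the indicator of $\cE$, the constant is $0$ or $1$. Thus the stationary
process is ergodic. Now let $\cE$ be the shift-invariant event that the
assertion containing \eqref{slln} holds for some integer $t_0$. Birkhoff's
theorem gives $\PP_{\pi^*}(\cE)=1$. Therefore $\PP_x(\cE)=1$ for every $x$.
Adding a finite integral over $[0,t_0]$ does not change the limit.
\end{proof}

\section{Discussion and Examples}\label{sec:dis}
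\subsection{Discussion}
Theorems \ref{thm:ext} and \ref{thm:main} contain Theorems 2.1 and 2.2 of
\cite{DNDY}, with the two corrections explained in the examples below. We use
the numbering of the arXiv version of that paper.

Lemma \ref{lem:lyap} replaces Lemmas 2.3--2.5 and Propositions 2.1--2.2 of
\cite{DNDY}, as well as their repetition for each polynomial rate. It needs no
comparison process, no ergodic theorem on the boundary, and no division into
cases according to the initial state. The same features distinguish it from the
averaging arguments of \cite{Ben,DN,HN,HNTU}.

Two familiar ideas lie behind the function $V$. Adding a linear function of the
population to $\ln I$, so as to cancel the term $\beta S$, is a common way to
prove recurrence in stochastic epidemic models. Passing from a logarithm to a
small negative power is how \cite{Ben,HN} obtain exponential rates. The two do
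not combine directly: for $h(u)=ku$, the It\^o term in $LW/W$ grows like $u^2$
and outweighs the linear gain. Our contribution is to bring $h'$ from $k$ down
to $0$ with $|h''|\le2k\eps/(1+u)$. This is possible for every $\eps>0$ because
$\int du/(1+u)$ diverges. The cost in \eqref{key} is only $O(\eps u)$, which the
margin $(\beta-\mu k)u$ absorbs however large $\sigma_1$ is.

The remaining steps shorten known arguments. The variable $Z$, the constant
$d^*$, and the use of an equilibrium under a constant control come from
\cite{DNDY}. In Lemma \ref{lem:reach}, looking at the endpoints of an interval
replaces their constructions of feedback controls. Obtaining a minorization from
finitely many coordinates of the noise and the implicit function theorem is the
method of \cite{AKSS,Shi}, which Raqu\'epas \cite{Raq} combined with Harris'
theorem. Here two coordinates and one determinant suffice, so Lie brackets and
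smooth densities are not needed. A version of \eqref{voc} is used in \cite{DN}.

The proof also covers two independent noises \cite[Theorem 3.2]{DNDY}. Replace
$\sigma w$ in \eqref{path} by $(\sigma_1w_1,\sigma_2w_2)^\top$. Every continuous
curve is then a solution for some $w$, so Lemma \ref{lem:reach} holds with
$\cC=\Q$. In Lemma \ref{lem:loc}, any $x_*$ is at rest for some slope
$\phi\in\R^2$, and one takes $e_1,e_2$ to be an orthonormal basis of the span of
the rows of $e^{(1-s)J}\operatorname{diag}(\sigma_1,\sigma_2)$ in
$L^2([0,1];\R^2)$. In Lemma \ref{lem:lyap}, the square
$(\sigma_2+\sigma_1uh')^2$ becomes $\sigma_2^2+(\sigma_1uh')^2$, which has the
same bound. The other arguments are unchanged. As in \cite{DNDY}, the case
$\lambda=0$ is not treated.

\subsection{Examples}
\begin{example}\label{ex1}
Take $\alpha=20$, $\beta=4$, $\mu=\gamma=1$, $\rho=10$, $\sigma_1=1$, and
$\sigma_2=-1$, as in \cite[Example 3.1]{DNDY}. Then $\lambda=67.5$, $r=1$, and
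$D(u)=4u^2-14u+20$. So $d^*=7.75$, and the support of $\pi^*$ is
$\{uv\ge c^*\}$ with $c^*=1.9375$. This agrees with that example and with
Lemma 2.2 of \cite{DNDY}. The inequality $u^rv\ge d^*$ in their Theorem 2.2 is a
misprint for $u^rv\ge c^*$.
\end{example}

\begin{example}\label{ex2}
The strong law is written in \cite{DNDY} with $t_0=0$, which tacitly assumes
that the time integrals are finite. This does not follow from
$\pi^*$-integrability. With the parameters of Example \ref{ex1}, let
$f(u,v)=1/(uv-1)$ for $1<uv<3/2$, and let $f=0$ elsewhere. Then $f$ vanishes on
the support of $\pi^*$. From the initial state $(1,1)$, however, \eqref{Z} gives
$S(t)I(t)=1+6t+o(t)$ as $t\downarrow0$. Hence
$\int_0^Tf(S(t),I(t))\,dt=\infty$ for every $T>0$, so the proviso in
Theorem \ref{thm:main}(iii) is necessary.
\end{example}

\end{document}
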